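\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Hess}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fsl}{\mathfrak{sl}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\title{Paving Hessenberg varieties by one change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tymoczko proved that in classical types the Schubert cells cut a regular
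nilpotent Hessenberg variety into affine spaces, and she determined the
nonempty cells and their dimensions. We give a short proof that is valid
for all reductive groups. One triangular substitution on the nilradical
makes the orbit map of a regular nilpotent element affine-linear. It turns
every nonempty cell into the kernel of a surjective linear map, so the
dimension formula is the rank--nullity theorem. The substitution does not
depend on the cell or on the Hessenberg space.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of Tymoczko's theorem \cite{T} that regular
nilpotent Hessenberg varieties are paved by affines. Inside a Schubert cell
such a variety is defined by equations that are usually nonlinear. We write
down a change of variables that makes them linear.

Let $G$ be a connected complex reductive group with Borel subgroup $B$, and
denote the Lie algebras by $\fg$ and $\fb$. Following \cite{dMPS}, call a
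subspace $H\subseteq\fg$ a \emph{Hessenberg space} if $\fb\subseteq H$ and
$[\fb,H]\subseteq H$. For $N\in\fg$ the \emph{Hessenberg variety} is
\[
\Hess(N,H)=\{gB\in G/B:\Ad g^{-1}(N)\in H\}.
\]
We take $N$ to be \emph{regular nilpotent}: it is nilpotent and its
centralizer in $\fg$ has dimension $\rank G$. Equivalently, its orbit is
dense in the nilpotent cone \cite[Section 5]{K1}. For $GL_n(\C)$ this means
that $N$ is a nilpotent matrix of rank $n-1$.

\begin{theorem*}
Let $N\in\fb$ be regular nilpotent and let $H$ be a Hessenberg space. The
intersection $P_w=\Hess(N,H)\cap BwB/B$ is nonempty exactly when $\Ad w(H)$
contains all the simple root spaces. It is then isomorphic to an affine
space of dimension
\[
\dim\bigl(\fb\cap\Ad w(\fb^-\cap H)\bigr)-\rank G,
\]
where $\fb^-$ is the Borel subalgebra opposite to $\fb$. The nonempty $P_w$
pave $\Hess(N,H)$.
\end{theorem*}

Theorem \ref{main} states this in terms of roots. The proof rests on the
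identity
\[
\Ad\exp X\,(N)=E+[\psi(X),E]\qquad(X\in\fn),
\]
in which $\fn=[\fb,\fb]$, the vector $E$ is the part of $N$ in the simple
root spaces, and $\psi$ is a unitriangular polynomial map of $\fn$. Like a
unitriangular matrix, $\psi$ stays invertible when we delete some variables
together with the corresponding components. It therefore gives coordinates
on every Schubert cell. In these coordinates the Hessenberg condition is
linear for all $H$ at once (Corollary \ref{simultaneous}).

For classical groups, and up to homeomorphism, the Theorem is
\cite[Theorem 4.3]{T}. The proof there builds each cell as a tower of affine
bundles, with separate arguments in types $C$ and $D$. Two later proofs cover
all types and are the closest to ours. Insko and Tymoczko
\cite[Theorem 3.7]{IT} build a tower using the heights of roots, and check
type by type that the linear systems which arise have full rank. Precup
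\cite{P} gives a uniform proof for a larger class of elements, inspired by
\cite{dCLP}. For regular nilpotent $N$ she starts from a surjectivity
property of $\ad N$ supplied by $\fsl_2$-theory. She then finds the orbit of
$N$ under $\exp\fn$ from the closedness of unipotent orbits, proves that
$P_w$ is smooth by base change and passage to a quotient, and applies a
theorem of Bass and Haboush \cite{BH} to a contracting $\C^*$-action. We keep
the surjectivity and replace these three further steps by a substitution.
No bundles, smoothness arguments, $\C^*$-actions or case distinctions are
needed, and $N$ need not be put in normal form.

Several ingredients are borrowed. The grading by height is used in
\cite{IT}, and the surjectivity in Lemma \ref{onto} goes back to Kostant
\cite{K1}. The congruence \eqref{congruence} appears as a statement about
roots in \cite[Lemma 3.7]{T} and in \cite{IT}. Graded surjectivity also
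underlies the towers of bundles that \cite{GKM} constructs in affine Springer
fibers. In type $A$, the papers \cite{CDHR} and \cite{IS} reprove the paving
by computing triangular systems of equations for the cells. Absorbing
nonlinear terms through a right inverse of the linear term is a standard
device, familiar from the Kuranishi map, and triangularity by height is
familiar from Kostant's slice theorem \cite{K2}. Our contribution is to apply
this device once, to the orbit map, before $w$ and $H$ are chosen, and to
observe that the result passes to every cell by projection.

Section \ref{background} fixes notation. Section \ref{adjoint} constructs
$\psi$, and Section \ref{cells} deduces the Theorem.

\section{Background and notation}\label{background}

This section recalls pavings and the standard parameterization of Schubert
cells, and then defines unitriangular maps.

\subsection{Pavings}

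We ask that cells be affine spaces as varieties, which is stronger than the
topological condition in \cite{T}.

\begin{definition}
A \emph{paving} of a variety is a partition into subsets $C_1,\dots,C_m$
such that $C_1\cup\dots\cup C_j$ is closed for every $j$. It is a
\emph{paving by affines} if each $C_j$ is isomorphic to some $\C^{d_j}$.
\end{definition}

\subsection{Bruhat decompositions}

Choose a maximal torus $T\subseteq B$, with Lie algebra $\ft$ and Weyl group
$W$. Let $\Phi^+$ be the set of roots of $\fb$, let $\alpha_1,\dots,\alpha_r$
be the simple roots, and let $\fg_\alpha$ be the root space of $\alpha$. The
nilpotent elements of $\fb$ form the subalgebra
$\fn=\bigoplus_{\alpha\in\Phi^+}\fg_\alpha$. A Hessenberg space is stable
under $\ft$, so $H=\ft\oplus\bigoplus_{\alpha\in\Phi_H}\fg_\alpha$ for a set
of roots $\Phi_H\supseteq\Phi^+$.

For $w\in W$ we abbreviate $\Ad w(H)$ and $\Ad w(\fb)$ to $wH$ and $w\fb$.
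Put
\[
\Phi_w=\{\alpha\in\Phi^+:w^{-1}\alpha<0\},\qquad
\fn_w=\bigoplus_{\alpha\in\Phi_w}\fg_\alpha .
\]
Then $\fn=\fn_w\oplus(\fn\cap w\fb)$. Let $\pi_w:\fn\to\fn_w$ be the
projection onto the first summand.

We use the Bruhat decomposition \cite[14.12]{Bo} in the following form. The
Schubert cells $BwB/B$, listed in any order of nondecreasing length of $w$,
pave $G/B$, and
\begin{equation}\label{chart}
\fn_w\longrightarrow BwB/B,\qquad X\longmapsto\exp(-X)\,wB
\end{equation}
is an isomorphism of varieties. (Here the unipotent group $\exp\fn_w$ is
identified with its Lie algebra, and the sign is for convenience.)

\subsection{Heights}

The \emph{height} of a root $\sum m_i\alpha_i$ is $\sum m_i$. For $k\geq1$
let $\fn_k$ be the sum of the root spaces of height $k$, so that
$\fn=\bigoplus_k\fn_k$ and $[\fn_j,\fn_k]\subseteq\fn_{j+k}$. Write $X_k$ for
the component of $X\in\fn$ in $\fn_k$.

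\begin{definition}
Let $V\subseteq\fn$ be a sum of root spaces. A map $\phi:V\to V$ is
\emph{unitriangular} if
\[
\phi(X)_k=X_k+f_k(X_1,\dots,X_{k-1})\qquad\text{for all }k\geq1,
\]
where the $f_k$ are polynomial maps and $f_1$ is constant.
\end{definition}

Such a map is an automorphism of the variety $V$. Indeed, $Y=\phi(X)$ is
solved by the back substitution $X_k=Y_k-f_k(X_1,\dots,X_{k-1})$, which
expresses $X$ as a polynomial in $Y$.

\section{Linearizing the adjoint action}\label{adjoint}

From now on $N\in\fn$ is regular nilpotent and $E=N_1$ is its component of
height one. In this section we prove the identity stated in the
introduction. We begin with a classical fact \cite{K1}, whose proof is
included for completeness.

\begin{lemma}\label{onto}
The component of $E$ in each simple root space is nonzero, and
$[\fn_k,E]=\fn_{k+1}$ for all $k\geq1$.
\end{lemma}

\begin{proof}
By regularity the subspace $[\fb,N]\subseteq\fn$ has dimension at least
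$\dim\fb-\rank G=\dim\fn$, so it is all of $\fn$. Taking components of height
one gives $[\ft,E]=\fn_1$. Hence $E=\sum e_i$ with
$0\neq e_i\in\fg_{\alpha_i}$.

Choose $e_i^-\in\fg_{-\alpha_i}$ so that $[e_i,e_i^-]$ is the coroot
$\alpha_i^\vee$. Since the Cartan matrix is invertible, some
$S=\sum c_i\alpha_i^\vee$ has $\alpha_j(S)=2$ for all $j$. As
$[e_i,e_j^-]=0$ for $i\neq j$, the elements $E$, $S$, $\sum c_ie_i^-$ satisfy
the relations of $\fsl_2$, and $\fn_k$ is the weight space of weight $2k$ in
$\fg$. In a finite-dimensional $\fsl_2$-module the raising operator maps the
space of weight $m\geq0$ onto the space of weight $m+2$ \cite[7.2]{Hu}.
\end{proof}

\begin{proposition}\label{linearize}
There is a unitriangular map $\psi:\fn\to\fn$ such that
\[
\Ad\exp X\,(N)=E+[\psi(X),E]\qquad\text{for all }X\in\fn .
\]
\end{proposition}

\begin{proof}
Expanding the exponential gives $\Ad\exp X\,(N)=E+[X,E]+R(X)$, where $R$ is
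the polynomial map
\[
R(X)=(N-E)+[X,N-E]+\sum_{m\geq2}\frac{(\ad X)^m(N)}{m!}.
\]
All components of $N-E$, and hence of $R(X)$, have height at least two. A
term of $R(X)$ that involves $X_j$ has height at least $j+2$, because it also
involves either a component of $N-E$ or at least two more factors from $\fn$.
Thus $R(X)_{k+1}$ depends only on $X_1,\dots,X_{k-1}$.

By Lemma \ref{onto} there are linear maps $\sigma_k:\fn_{k+1}\to\fn_k$ with
$[\sigma_k(Z),E]=Z$. The map
\[
\psi(X)=X+\sum_{k\geq1}\sigma_k\bigl(R(X)_{k+1}\bigr)
\]
is unitriangular and satisfies $[\psi(X),E]=[X,E]+R(X)$.
\end{proof}

For example, take $G=GL_4(\C)$ and $N=E=E_{12}+E_{23}+E_{34}$, where the
$E_{ij}$ are matrix units. For $X=\sum_{i<j}x_{ij}E_{ij}$ we have
\[
\Ad\exp X\,(N)=E+(x_{12}-x_{23})E_{13}+(x_{23}-x_{34})E_{24}
+(x_{13}-x_{24}+q)E_{14},
\]
where $q=\frac12(x_{12}x_{23}-2x_{12}x_{34}+x_{23}x_{34})$. One choice of
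$\psi$ replaces $x_{13}$ by $x_{13}+q$ and fixes the other entries.

\section{Cells as kernels of linear maps}\label{cells}

We now bring in the Hessenberg space and the Schubert cell. Projecting
$\psi$ to $\fn_w$ gives coordinates in which the theorem can be read off.

\begin{theorem}\label{main}
Let $N\in\fb$ be regular nilpotent, let $H$ be a Hessenberg space, and put
$P_w=\Hess(N,H)\cap BwB/B$ for $w\in W$. Then $P_w$ is nonempty exactly when
$w^{-1}\alpha_i\in\Phi_H$ for all $i$, and in that case it is isomorphic to
an affine space of dimension $|\Phi_w\cap w\Phi_H|$. Listed in any order of
nondecreasing length of $w$, the nonempty $P_w$ are a paving of $\Hess(N,H)$
by affines.
\end{theorem}

\begin{proof}
By Proposition \ref{linearize}, the isomorphism \eqref{chart} identifies
$P_w$ with the set of $X\in\fn_w$ such that
\begin{equation}\label{condition}
E+[\psi(X),E]\in wH .
\end{equation}
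The left side lies in $\fn$, its component of height one is $E$, and
$\fn\cap wH$ is a sum of root spaces. By Lemma \ref{onto}, the set $P_w$ is
therefore empty unless $\fn_1\subseteq wH$, that is, unless
$w^{-1}\alpha_i\in\Phi_H$ for all $i$.

Suppose that $\fn_1\subseteq wH$. Then $E\in wH$, so
$[w\fb,E]\subseteq[w\fb,wH]\subseteq wH$. As $\ker\pi_w\subseteq w\fb$, this
gives
\begin{equation}\label{congruence}
[Y,E]\equiv[\pi_w(Y),E]\pmod{wH}\qquad\text{for all }Y\in\fn .
\end{equation}
So \eqref{condition} says exactly that $\phi_w(X):=\pi_w(\psi(X))$ lies in
the kernel of the linear map
\[
L:\fn_w\longrightarrow\fn/(\fn\cap wH),\qquad Y\longmapsto[Y,E].
\]
The map $\phi_w:\fn_w\to\fn_w$ is unitriangular, because $\pi_w$ preserves
heights and is the identity on $\fn_w$. It is thus an automorphism, and
$P_w\cong\ker L$. In particular $P_w$ is nonempty.

Lemma \ref{onto} gives $\fn=\fn_1+[\fn,E]$. Together with
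$\fn_1\subseteq wH$ and \eqref{congruence}, this shows that $L$ is
surjective. Every positive root outside $w\Phi_H$ lies in $\Phi_w$, since
$\Phi^+\subseteq\Phi_H$. Hence
\[
\dim\ker L=|\Phi_w|-|\Phi^+\setminus w\Phi_H|=|\Phi_w\cap w\Phi_H| .
\]

Finally, each initial union of Schubert cells is closed in $G/B$, so each
initial union of the $P_w$ is closed in $\Hess(N,H)$.
\end{proof}

This is the Theorem of the introduction, because
$\fb\cap\Ad w(\fb^-\cap H)$ is the direct sum of $\ft$ and the root spaces
indexed by $\Phi_w\cap w\Phi_H$. The proof also shows how the cells for
different Hessenberg spaces sit together.

\begin{corollary}\label{simultaneous}
Let $N\in\fb$ be regular nilpotent and let $w\in W$. There is a single
isomorphism $BwB/B\cong\fn_w$ that carries every nonempty intersection
$\Hess(N,H)\cap BwB/B$ onto a linear subspace, namely
$\{Y\in\fn_w:[Y,E]\in wH\}$.
\end{corollary}

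\begin{proof}
The isomorphism $\exp(-X)\,wB\mapsto\phi_w(X)$ does not involve $H$.
\end{proof}

We end by recovering the consequences drawn in \cite{T}.

\begin{corollary}
For every regular nilpotent $N\in\fg$ and every Hessenberg space $H$, the
variety $\Hess(N,H)$ has a paving by affines, and its integral homology and
cohomology vanish in odd degrees.
\end{corollary}

\begin{proof}
Some conjugate $N'=\Ad g(N)$ lies in $\fb$, and
$\Hess(N',H)=g\,\Hess(N,H)$. So Theorem \ref{main} gives the paving. The
homology of a projective variety paved by affines is free abelian, with one
generator in degree $2d$ for each cell $\C^d$ \cite[Example 19.1.11]{F}. The
claim about cohomology follows by universal coefficients.
\end{proof}

\end{document}
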